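\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{res}[theo]{Result}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theo]
\renewcommand{\theclaim}{\arabic{claim}}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim \theclaim]\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}
\newcommand{\icase}[1]{\par\medskip\noindent\textit{Case #1.} }

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\limG}{\overline G}
\DeclareMathOperator{\Had}{Had}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tw}{tw}

\title{The Hadwiger Number of Vertex-Transitive Graphs}
\author{Claude}
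\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Hadwiger number of all finite vertex-transitive graphs up to a polylogarithmic factor. If a connected vertex-transitive graph with $n$ vertices, $m$ edges and diameter $D$ embeds neither in the torus nor in the Klein bottle, then its Hadwiger number lies between $\mu/(\log\mu)^{O(1)}$ and $O(\mu)$, where $\mu=\min\{\sqrt m,\,n/D\}$.

In particular, we prove Babai's structure theorem for vertex-transitive graphs with an excluded minor, with bounds that are optimal up to polylogarithmic factors. A connected vertex-transitive graph of Hadwiger number $h$ embeds in one of these two surfaces, has at most $h^2(\log h)^{O(1)}$ edges, or is ring-like of width $h(\log h)^{O(1)}$.

To the same accuracy, we determine the least Hadwiger number of a connected graph on whose vertices a given finite group acts freely.
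\end{abstract}

\section{Introduction}

Hurwitz proved that a compact Riemann surface of genus $g\ge 2$ has at most $84(g-1)$ automorphisms, whereas the sphere and the torus admit arbitrarily large finite groups of symmetries. Tucker~\cite{Tucker} found a counterpart for Cayley graphs. Babai~\cite{Babai91} and Thomassen~\cite{Thomassen91} extended it by showing that, for each $g\ge3$, only finitely many vertex-transitive graphs have genus $g$.

This paper is about the corresponding question for excluded minors. The \emph{Hadwiger number} $\Had(G)$ is the largest $h$ such that $K_h$ is a minor of $G$. Graphs of genus $g\geq 1$ have Hadwiger number $O(\sqrt g)$, but a graph of small Hadwiger number can have arbitrarily large genus. A new family of symmetric examples therefore appears, consisting of long, thin rings. A graph is \emph{$(a,b)$-ring-like} if its vertex set is partitioned into at least three cyclically ordered blocks of size $a$ such that automorphisms permute the blocks, preserving or reversing their cyclic order, and every edge joins blocks at cyclic distance at most $b$. We call $ab$ the \emph{width} of the ring.

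In the early 1990s, Babai announced that every sufficiently large connected vertex-transitive graph of bounded Hadwiger number is toroidal or ring-like of bounded width (see~\cite{Babai95} and~\cite[Theorem~1.18]{DM}). His approach uses limits of graphs and gives no bounds. DeVos and Mohar~\cite{DM} proved an explicit theorem of this kind for treewidth and announced one for the Hadwiger number. According to Grohe, Schweitzer and Wiebking~\cite{GSW}, neither of the two announced proofs has appeared. These authors developed Babai's limit method for edge-transitive graphs and used it to describe the automorphism groups of graphs with an excluded minor. They left open how large a graph must be before its symmetry forces this structure, and which quantitative statements hold for transitive graphs.

The known lower bounds on the Hadwiger number of general vertex-transitive graphs come from expansion. In such a graph with $n$ vertices and diameter $D$, every balanced separator has $\Omega(n/D)$ vertices~\cite{BS}. Separator theorems for minor-closed classes, from Alon, Seymour and Thomas~\cite{AST} to the recent optimal theorem of Conroy, Le and Spalding-Jamieson~\cite{CLS}, turn this into $\Had(G)=\Omega(\sqrt n/D)$; see also~\cite{KN}. This is good only when the diameter is very small. For a three-dimensional toroidal grid with equal sides it gives $n^{1/6}$, whereas the Hadwiger number has order $n^{1/2}$ (see~\cite{Wood}). For $D\ge\sqrt n$ it gives nothing.

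There are three evident reasons why a vertex-transitive graph may lack a large clique minor. It may have few edges, since a $K_h$-minor needs $\binom h2$ of them. It may be thin, since around each vertex some sphere has fewer than $n/D$ vertices. Finally, it may be \emph{flat}, by which we mean that it embeds in the torus or the Klein bottle. Flat graphs have Hadwiger number at most $7$. We show that there is no other reason. Put
\[
\mu(G):=\min\Bigl\{\sqrt{|E(G)|},\ \frac{|V(G)|}{\diam(G)}\Bigr\}.
\]

\begin{res}
Every connected vertex-transitive graph $G$ that is not flat satisfies
\[
\frac{\mu(G)}{(\log \mu(G))^{O(1)}}\ \le\ \Had(G)\ \le\ O(\mu(G))
\]
(see Theorem~\ref{thm:main}).
\end{res}

No assumption is made on the degree or on the vertex stabilizers. The same estimate holds with the treewidth in place of $|V(G)|/\diam(G)$ (Corollary~\ref{cor:tw}). The proof also yields Babai's theorem, in the form that lists the Klein bottle next to the torus.

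\begin{res}
A connected vertex-transitive graph of Hadwiger number $h$ is flat, has at most $h^2(\log h)^{O(1)}$ edges, or is ring-like of width at most $h(\log h)^{O(1)}$ (see Theorem~\ref{thm:babai}).
\end{res}

Both bounds are optimal up to the logarithmic factors, because a graph of Hadwiger number $h$ has at least $\binom h2$ edges and cannot be ring-like of width less than $h/3$. Since $h^2$ takes the place of the genus, the second alternative is an analogue of Hurwitz's bound. For groups, it gives a purely algebraic formula for the least Hadwiger number of a connected graph with a free action of the group (Theorem~\ref{thm:group}).

The proof distinguishes graphs by their growth at polylogarithmic radii. If the growth is clearly faster than quadratic, we take the leaves of branching random walks as prospective branch sets, and we connect and separate them using the Lov\'asz local lemma. Otherwise we find a large coarse grid and show that its lines can pass each other wherever they cross, unless the graph is flat.

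Several ingredients are due to others. The deepest is the sharp form, by Tessera and Tointon~\cite{TT}, of the finitary Gromov theorem of Breuillard, Green and Tao~\cite{BGT}. Averaging over geodesics goes back to~\cite{BS,CSC}. Random connected sets are used as branch sets in expanders in~\cite{KN}, and the local lemma is a standard tool in routing~\cite{LMR}. Our branching walk is inspired by the unpredictable paths of~\cite{BPP}. The passage to a limit tiling in Lemma~\ref{lem:localclique} follows~\cite{Babai91,GSW}, and Section~\ref{sec:ring} is close in spirit to the scaling limits of~\cite{BFT}.

\medskip\noindent\textbf{Structure of the paper.} Section~\ref{sec:prelim} collects the tools and introduces the radius up to which a graph grows at least quadratically. In Section~\ref{sec:ring} we show that the graph is ring-like if its diameter is much larger than this radius. Section~\ref{sec:minors} constructs clique minors, treating
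\begin{itemize}\setlength\itemsep{-0.2em}
\item fast growth (Subsection~\ref{sub:fast}) by branching random walks, and
\item slow growth (Subsection~\ref{sub:slow}) by coarse grids and local cliques.
\end{itemize}
The two cases are put together in Subsection~\ref{sub:comb}. Section~\ref{sec:babai} derives Babai's theorem and the result on groups, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs}
Graphs are simple and, apart from limit graphs, finite. Throughout, $G$ is a connected vertex-transitive graph with vertex set $V$, order $n$, degree $d$ and diameter $D$, and $\Gamma=\Aut(G)$. If $d\le2$, then $G$ is planar and hence flat, so we assume $d\ge3$. We write $B(v,r)$ for the set of vertices at distance at most $r$ from $v$, and $\beta(r):=|B(v,r)|$. A \emph{geodesic} is a shortest path. Logarithms are to base~$2$. The letters $c$ and $C$ denote positive absolute constants whose values may change from one occurrence to the next.

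We use Sekanina's theorem~\cite{Sekanina} that the vertices of a connected graph can be ordered so that consecutive vertices have distance at most~$3$.

\paragraph{Graph minors}
A $K_q$-minor is given by $q$ disjoint, connected, pairwise adjacent vertex sets, its \emph{branch sets}. We have $\Had(J)\le\tw(J)+1$ for every graph $J$, where $\tw$ denotes treewidth. Deleting $b$ consecutive blocks from an $(a,b)$-ring-like graph leaves a graph of pathwidth less than $(b+1)a$. Hence such a graph has treewidth less than $3ab$.

\begin{theo}[Kostochka~\cite{Kostochka}, Thomason~\cite{Thomason}]\label{thm:KT}
A graph of average degree at least $t\ge2$ has Hadwiger number at least $ct/\sqrt{\log t}$.
\end{theo}

The next statement is the separator theorem of~\cite{AST}, applied recursively as in~\cite{LT}.

\begin{theo}\label{thm:AST}
For every $q$ there is a $C_q$ such that, for every $K\ge1$, every $K_q$-minor-free graph $J$ has a set of at most $C_q|V(J)|/\sqrt K$ vertices whose deletion leaves components with at most $K$ vertices each.
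\end{theo}

\begin{theo}[Robertson and Seymour~{\cite[Section~5]{RS}}]\label{thm:RS}
Let $T=\{t_1,t_2,t_3,t_4\}$ be a set of four vertices of a graph $J$, and fix a $K_q$-minor of $J$ with $q\ge8$. Suppose that, for every $Y\subseteq V(J)$ with $|Y|\le3$, every branch set disjoint from $Y$ is joined to $T\setminus Y$ by a path in $J-Y$. Then $J$ contains two disjoint paths, one from $t_1$ to $t_2$ and one from $t_3$ to $t_4$.
\end{theo}

\paragraph{Groups and growth}
We need the cases of dimension one and two of the sharp polynomial-volume theorems in~\cite{TT}.

\begin{theo}[Tessera and Tointon~\cite{TT}]\label{thm:TT}
There is an $\eps>0$ with the following property. Let $\Delta$ be a group with a finite symmetric generating set $S$ containing the identity, and let $r\ge1$ be an integer.
\begin{enumerate}
\item\label{TT1} If $|S^r|\le\eps r^2|S|$, then $|S^m|\le C\,(m/r)\,|S^r|$ for all integers $m\ge r$.
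\item\label{TT2} If $|S^r|\le\eps r^3|S|$, then $\Delta$ has normal subgroups $\Theta\le\Psi$ such that $\Theta\subseteq S^r$, the group $\Psi/\Theta$ is abelian, and $[\Delta:\Psi]\le12$.
\end{enumerate}
\end{theo}

Since $|S^r|\ge|S|$, any requirement that $r$ exceed an absolute constant is absorbed into $\eps$. We fix such an $\eps\le1/8$ for the rest of the paper.

We apply the theorem to $\Gamma$, with $S$ the set of automorphisms that move a fixed vertex $o$ by distance at most $1$. Then $|S^r|=\beta(r)|\Gamma_o|$ for $r\ge1$, where $\Gamma_o$ is the stabilizer of $o$. Thus $|S^r|$ may be replaced by $\beta(r)$ and $|S|$ by $\beta(1)=d+1$. In Part~\ref{TT2}, any two vertices in the same $\Theta$-orbit have distance at most $r$.

\paragraph{The quadratic range}
Let $L\ge1$ be the largest integer such that $\beta(r)>\eps r^2\beta(1)$ for $r=1,\dots,L$, and put
\[
s:=dL .
\]
We will show that the Hadwiger number is about $s$. We first compare $s$ with $\mu=\mu(G)$.

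\begin{lem}\label{lem:basic}
\begin{enumerate}
\item\label{b1} We have $\beta(r)\ge\eps dr^2$ for $r=1,\dots,L$, and $\beta(L)\le sL\le s^2$.
\item\label{b2} We have $\beta(m)\le Csm$ for $m\ge L$, and $\beta(m)\ge csm$ for $L\le m\le D$.
\item\label{b3} We have $cs\le\mu\le Cs$. If $D\ge L$, then $cs\le n/D\le Cs$. If $D\le KL$ with $K\ge1$, then $|E(G)|\le CKs^2$.
\end{enumerate}
\end{lem}
\begin{proof}
By the choice of $L$ we have $\beta(L+1)\le\eps(L+1)^2(d+1)\le dL^2=sL$. This gives Part~\ref{b1} and, by Theorem~\ref{thm:TT} with $r=L+1$, the upper bound in Part~\ref{b2}. For the lower bound, take a geodesic of length $m$ starting at $v$. The ball $B(v,m)$ contains at least $m/(4L)$ disjoint balls of radius $L$ centered on it, and each has at least $\eps sL$ vertices.

We prove Part~\ref{b3}. We always have $nd\ge\beta(L)d\ge\eps s^2$. If $D\le KL$, then $nd\le\beta(KL)d\le CKs^2$. If $D\ge L$, then $cs\le n/D\le Cs$ by Part~\ref{b2}, and if $D\le L$, then $n/D\ge\beta(L)/L\ge\eps s$. Together these give $cs\le\mu\le Cs$.
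\end{proof}

\paragraph{Probability}
If $X$ is a sum of independent random variables with values in $[0,1]$ and $t\ge6\,\EE X$, then Chernoff's bound gives $\Pr[X\ge t]\le2^{-t}$. We use the local lemma together with its standard estimate for conditional probabilities.

\begin{lem}[see~{\cite[Theorem~1.1]{HSS}}]\label{lem:LLL}
Consider finitely many independent random variables and finitely many \emph{bad} events, each determined by at most $k$ of the variables. Suppose that, for each variable, the probabilities of the bad events depending on it sum to at most $1/(4k)$. Then with positive probability no bad event occurs. Moreover, every event $A$ determined by at most $k$ of the variables satisfies $\Pr[A\mid\text{no bad event occurs}]\le2\Pr[A]$.
\end{lem}

This is the usual statement with weight $2\Pr[B]$ on the bad event $B$. The weights of the bad events that share a variable with a given set of $k$ variables sum to at most $1/2$.

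\paragraph{Limit graphs}
Every sequence of connected vertex-transitive graphs of bounded degree has a subsequence in which, for each $r$, the rooted balls of radius $r$ are eventually isomorphic. These balls define a connected, locally finite, vertex-transitive \emph{limit graph} (see~\cite{Babai91,GSW}). An infinite graph with these three properties has one end, or has two ends and linear growth, or has infinitely many ends and exponential growth (see~\cite{Babai97,IS}).

\begin{theo}[Thomassen~\cite{Thomassen92}]\label{thm:Thomassen}
A connected, locally finite, vertex-transitive graph with one end and finite Hadwiger number is planar.
\end{theo}

In this form, with no connectivity hypothesis, the theorem can also be read off from~\cite{EGL}. That paper provides an invariant tree-decomposition of adhesion at most~$3$ whose torsos are planar or have bounded treewidth. The end is thick by~\cite[Proposition~5.6]{Thomassen92}, so it points to a unique bag, and it rules out bounded treewidth. That bag is invariant and hence contains every vertex.

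\begin{theo}[Babai~{\cite[Theorem~3.1]{Babai97}}]\label{thm:tiling}
A connected, locally finite, vertex-transitive planar graph with one end is the graph of a tiling of the Euclidean or the hyperbolic plane by regular polygons, in such a way that all its automorphisms are induced by isometries preserving the tiling.
\end{theo}

\section{Graphs of large diameter}\label{sec:ring}

Beyond the radius $L$ the graph grows linearly. In this section we show that it is ring-like as soon as this linear range is long. The blocks will be the fibers of an equivariant map to a circle.

\begin{lem}\label{lem:ring}
There is a constant $C_1\ge 1$ such that, if $D\ge C_1L$, then $G$ is ring-like of width at most $Cn/D$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:basic}, we have
\begin{equation}\label{eq:linear}
\beta(\delta D)\ge c\delta n\qquad\text{for }L/D\le\delta\le1 .
\end{equation}
In particular, for these $\delta$ the graph is covered by at most $C/\delta$ balls of radius $2\delta D$.

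\begin{claim}\label{cl:rep}
If $C_1$ is large enough, then there are an irreducible orthogonal representation of $\Gamma$ on $\RR^k$ with $k\le C$ and an equivariant map $\Phi$ from $V$ to its unit sphere such that $\sum_v\Phi(v)=0$ and $\|\Phi(v)-\Phi(w)\|\le C\dist(v,w)/D$ for all $v,w$.
\end{claim}
\begin{claimproof}
Equip $\RR^V$ with the inner product $\langle f,g\rangle=\frac1n\sum_uf(u)g(u)$. Let $f_v$ be the function $u\mapsto\dist(v,u)/D$ minus its mean. The mean and the number $\kappa:=\|f_v\|^2\le1$ do not depend on $v$, and $\|f_v-f_w\|\le\dist(v,w)/D$. If $\dist(v,v')=D$, then the values of $f_v$ on $B(v,D/3)$ and on $B(v',D/3)$ differ by at least $1/3$. So $\kappa\ge c$ by~\eqref{eq:linear}.

The operator $Q$ defined by $(Qg)(v)=\langle f_v,g\rangle$ is symmetric, commutes with $\Gamma$, and annihilates the constant functions. Its eigenvalues $\theta_i$ satisfy
\[
\sum_i\theta_i^2=\kappa\le1\qquad\text{and}\qquad\sum_i\theta_i^4=\frac1{n^2}\sum_{v,w}\langle f_v,f_w\rangle^2 .
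\]
If $\dist(v,w)\le\kappa D/2$, then $\langle f_v,f_w\rangle\ge\kappa/2$. For large $C_1$, inequality~\eqref{eq:linear} therefore shows that $\sum_i\theta_i^4\ge c$. Hence some eigenvalue $\theta$ has $\theta^2\ge c$.

Let $U$ be an irreducible $\Gamma$-invariant subspace of its eigenspace. Then $k:=\dim U\le\theta^{-2}\le C$. The orthogonal projections of the $f_v$ to $U$ all have the same norm. Averaging over $v$ shows that its square is $k\theta^2\ge c$. Let $\Phi(v)$ be the projection of $f_v$, scaled to norm $1$. The vector $\sum_v\Phi(v)$ is invariant, hence a constant function. It is also orthogonal to the constant functions, so it is zero.
\end{claimproof}

\begin{claim}
If $C_1$ is large enough, then $k=2$.
\end{claim}
\begin{claimproof}
Otherwise there is a sequence of graphs $G_i$ with $D_i/L_i\to\infty$ and maps $\Phi_i$ as in Claim~\ref{cl:rep}, all with the same $k\ne2$. Let $\Gamma_i\le\mathrm O(k)$ be the image of $\Aut(G_i)$. Passing to a subsequence, we may assume that, in the Hausdorff metric, the groups $\Gamma_i$ converge to a closed subgroup $\Psi\le\mathrm O(k)$ and the images of the $\Phi_i$ converge to an orbit $\Sigma$ of $\Psi$.

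The orbit $\Sigma$ is a compact smooth submanifold of the unit sphere. It is connected because the $G_i$ are connected and $D_i\to\infty$. It is not a point because its convex hull contains $0$. For every $\delta\in(0,1]$ it is covered by $C/\delta$ balls of radius $C\delta$. Hence $\Sigma$ is a closed curve, and $k\ge2$.

The group $\Psi$ is irreducible. Indeed, suppose it commutes with an orthogonal projection $P$ other than zero and the identity. The average of the $\Gamma_i$-conjugates of $P$ is symmetric and commutes with $\Gamma_i$, so it is scalar. These averages converge to $P$, which is impossible.

Consequently $\Sigma$ spans $\RR^k$. So $\Psi$ acts faithfully and transitively on $\Sigma$, preserving arc length, and is therefore isomorphic to $\mathrm{SO}(2)$ or $\mathrm O(2)$. The irreducible real representations of these groups have dimension at most $2$. Thus $k=2$, a contradiction.
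\end{claimproof}

The image of $\Phi$ is now an orbit of a finite subgroup of $\mathrm O(2)$ on the unit circle, consisting of $N$ points, say. Take the fibers of $\Phi$ as blocks, in their order along the circle. They have size $a=n/N$, and $\Gamma$ preserves or reverses their order.

The ends of an edge are mapped to points at an angle of at most $\alpha=C/D$. Since $\sum_v\Phi(v)=0$, two image points form an angle of at least $\pi/2$. As $G$ is connected, this gives $N\ge cD$, and so $N\ge3$ if $C_1$ is large. The image consists of at most two orbits of a finite group of rotations. Hence an arc of length $\alpha$ contains at most $\alpha N/(2\pi)+2\le CN/D$ of its points. We can therefore take $b\le CN/D$, and then $ab\le Cn/D$.
\end{proof}

Together with Lemma~\ref{lem:basic}, this gives the following dichotomy.

\begin{cor}\label{cor:dichotomy}
The graph $G$ has at most $C\mu^2$ edges or is ring-like of width at most $C\mu$. In particular, $\Had(G)\le C\mu$.
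\end{cor}

\section{Large clique minors}\label{sec:minors}

The aim of this section is the matching lower bound.

\begin{theo}\label{thm:main}
There is a constant $C$ such that every connected vertex-transitive graph $G$ that is not flat satisfies
\[
\frac{\mu(G)}{C\,(\log 2\mu(G))^{C}}\ \le\ \Had(G)\ \le\ C\mu(G).
\]
\end{theo}

By Lemma~\ref{lem:basic} we may work with $s$ instead of $\mu$, and we may assume that $s$ exceeds any given absolute constant. We put $\lambda:=\log s$ and $\omega:=\lceil\lambda^{40}\rceil$.

For vertices $a$ and $b$, let $P_{ab}$ be a uniformly random geodesic from $a$ to $b$. For every integer $m\geq 0$ and every vertex $v$ we have
\begin{equation}\label{eq:transport}
\sum_{(a,b)\,:\,\dist(a,b)\le m}\Pr[v\in P_{ab}]\ \le\ (m+1)\beta(m).
\end{equation}
Indeed, the left-hand side does not depend on $v$, and its sum over all $v$ is at most $n\beta(m)(m+1)$. A first consequence is a well-known isoperimetric inequality (compare~\cite{BS,CSC}).

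\begin{lem}\label{lem:iso}
Let $Y\subseteq V$, let $m\ge1$ be an integer, and let $U$ be a union of components of $G-Y$, each with at most $\beta(m)/2$ vertices. Then $|U|\le2(m+1)|Y|$.
\end{lem}
\begin{proof}
For each $a\in U$, at least half of the vertices $b\in B(a,m)$ lie outside the component of $a$, and for these $P_{ab}$ meets $Y$. Summing~\eqref{eq:transport} over $v\in Y$ gives $|U|\beta(m)/2\le|Y|(m+1)\beta(m)$.
\end{proof}

Call an integer $\rho\ge1$ \emph{smooth} if $\beta(20\rho)\le\beta(\rho)^{1.1}$.

\begin{lem}\label{lem:smooth}
For every integer $r\ge1$ with $20r\omega\le L$ there is a smooth $\rho$ with $r\le\rho\le r\omega$.
\end{lem}
\begin{proof}
Let $k$ be maximal with $20^k\le\omega$. If none of $r,20r,\dots,20^kr$ is smooth, then
\[
\log\beta(20^{k+1}r)>1.1^{k+1}>\omega^{0.03}\ge\lambda^{1.2}>2\lambda .
\]
This contradicts $\beta(20^{k+1}r)\le\beta(L)\le s^2$.
\end{proof}

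Let $\rho$ be smooth, and let $x$ and $y$ be vertices with $\dist(x,y)\le15\rho$. A \emph{hop} between $x$ and $y$ is the random path $P_{ab}$, where $a\in B(x,\rho)$ and $b\in B(y,\rho)$ are uniform and independent. A hop has at most $18\rho$ vertices and lies in $B(x,18\rho)\cap B(y,18\rho)$. By~\eqref{eq:transport}, it contains any given vertex with probability at most
\begin{equation}\label{eq:hop}
\frac{18\rho\,\beta(17\rho)}{\beta(\rho)^2}\ \le\ p:=18\rho\,\beta(\rho)^{-0.9}.
\end{equation}

\subsection{Fast growth}\label{sub:fast}

We first construct random vertex sets that are cheap to connect and are likely to touch each other. Let $\ell=2^J$ be the largest power of two with $\ell\le L$. We assume $L\ge2$, so that $1\le J\le\lambda$.

Take the complete binary tree with $\ell$ leaves, with the leaves at height $0$ and the root at height $J$. Place the root at a uniformly random vertex of $G$. Place each node of height $j<J$ independently at a uniformly random vertex within distance $2^j$ of the position of its parent. We call this random placement a \emph{branching walk} and denote the positions of its leaves by $x_1,\dots,x_\ell$.

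\begin{lem}\label{lem:touch}
Let $x_1,\dots,x_\ell$ and $y_1,\dots,y_\ell$ be the leaves of two independent branching walks. With probability at least $c\ell^2d/(n\lambda)$, some $x_t$ is adjacent to some $y_u$.
\end{lem}
\begin{proof}
Let $X$ count the pairs $(t,u)$ such that $x_t$ and $y_u$ are adjacent. Every leaf is uniformly distributed, so $\EE X=\ell^2d/n$.

For leaves $t$ and $t'$, let $j(t,t')$ be the height of their lowest common ancestor. Suppose $j=j(t,t')\ge1$, and consider the child of this ancestor that lies above $t'$ or equals $t'$. Given all positions outside its subtree, this child is uniformly distributed on a ball of radius $2^{j-1}$. Each further step towards $t'$ applies a symmetric stochastic matrix, which does not increase the largest point probability. Hence, for every vertex $v$,
\[
\Pr[x_{t'}=v\mid x_t]\le\frac1{\beta(2^{j-1})}\le\frac1{\eps d\,4^{j-1}} .
\]

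Now condition on the positions of an adjacent pair $x_t,y_u$. Consider another pair $(t',u')$, and let $j=\max\{j(t,t'),j(u,u')\}\geq 1$. We apply the last estimate to a walk that attains the maximum, with the other walk fixed. This shows that $x_{t'}$ and $y_{u'}$ are adjacent with probability at most $1/(\eps4^{j-1})$. For each $j$ there are at most $4^j$ such pairs. Therefore $\EE X^2\le(1+4J/\eps)\,\EE X$, and $\Pr[X>0]\ge(\EE X)^2/\EE X^2$ gives the assertion.
\end{proof}

The following lemma turns many branching walks into disjoint branch sets.

\begin{lem}\label{lem:fast}
Suppose that $\rho$ is smooth, $\omega\le\rho\le L^{1/4}$ and $\beta(\rho)\ge\rho^{2.7}$. Then $\Had(G)\ge s/\rho^4$.
\end{lem}
\begin{proof}
We construct each branch set in two random stages.

\emph{(Plans)} Take a branching walk, and join every node to its parent by a uniformly random geodesic. The union $W$ of these paths is connected and has at most $1+J\ell\le2\lambda\ell$ vertices. Let $N$ be a maximal subset of $W$ whose elements have pairwise distance more than $2\rho$. Every vertex of $W$ is within distance $2\rho$ of $N$. So we can choose, for each leaf $t$, a point $z(t)\in N$ with $\dist(x_t,z(t))\le2\rho$. Moreover, joining points of $N$ at distance at most $5\rho$ gives a connected graph. By Sekanina's theorem, $N$ has an ordering $z_1,z_2,\dots$ in which consecutive points have distance at most $15\rho$.

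We choose $N$, its ordering and the points $z(t)$ uniformly at random among all admissible choices. We call all of this data a \emph{plan}. Its distribution is $\Gamma$-invariant.

\emph{(Realizations)} Given a plan, choose for every $z\in N$ an independent, uniformly random \emph{anchor} $a(z)\in B(z,\rho)$. The \emph{link} of $z_1$ is the one-vertex path $a(z_1)$. For $k\ge2$, the link of $z_k$ is a uniformly random geodesic from $a(z_{k-1})$ to $a(z_k)$, so it is a hop. The union of the links is connected, and we call it the \emph{skeleton}. The \emph{stalk} of a leaf $t$ is a uniformly random geodesic from $a(z(t))$ to $x_t$. It has at most $4\rho$ vertices.

We regard this realization as a function of independent variables. There is one variable for each anchor. There is also one for each link and each stalk, which specifies a random geodesic for every possible pair of ends. A link depends on at most three variables, a stalk depends on two, and each variable affects at most two links.

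Given the plan, let the \emph{load} $\Lambda(v)$ be the expected number of links containing $v$. The link of $z$ lies in $B(z,18\rho)$ and contains $v$ with probability at most $p$. The balls of radius $\rho$ around the points of $N$ are disjoint, so at most $\beta(19\rho)/\beta(\rho)\le\beta(\rho)^{0.1}$ points of $N$ lie in $B(v,18\rho)$. Thus
\[
\Lambda(v)\le18\rho\,\beta(\rho)^{-0.8}\le\sigma:=18\rho^{-1.16}.
\]
The load is nonzero on at most $2\lambda\ell\,\beta(18\rho)\le s^4$ vertices.

\emph{(Many plans)} Take $M:=\lfloor n/(\rho^3\ell)\rfloor$ independent plans, with loads $\Lambda_1,\dots,\Lambda_M$. Since $n/\ell\ge\eps s$ and $\rho^4\le s$, we have $M\ge n/(2\rho^3\ell)\ge2$. The sizes of the links and stalks of one plan sum to at most $40\rho\lambda\ell$. Suppose for the moment that the plans are realized independently. Then, by invariance and averaging over both stages, the expected number of links and stalks containing any given vertex is at most
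\begin{equation}\label{eq:density}
M\cdot\frac{40\rho\lambda\ell}{n}\le\eta:=\frac{40\lambda}{\rho^2}.
\end{equation}

Let $\theta:=1/(1000\rho)$. Call an index $i$ \emph{overloaded} if there is a vertex $v$ with $\Lambda_i(v)>0$ and $\sum_k\Lambda_k(v)>\theta$. Let $I$ be the set of indices that are not overloaded. Then $\sum_{k\in I}\Lambda_k(v)\le\theta$ for every vertex $v$.

\begin{claim}\label{cl:overload}
Let $i\ne j$. Given the plans $i$ and $j$, the probability that $i$ or $j$ is overloaded is at most $1/4$.
\end{claim}
\begin{claimproof}
Fix a vertex $v$. The two given plans contribute at most $2\sigma\le\theta/2$ to $\sum_k\Lambda_k(v)$. The others contribute independent terms in $[0,\sigma]$, whose expectations sum to at most $\eta\le\theta/12$. Since $\rho\ge\lambda^{40}$, we have $\theta/(2\sigma)=\rho^{0.16}/36000\ge\lambda^2$. By Chernoff's bound, the total exceeds $\theta$ with probability at most $2^{-\lambda^2}$. At most $2s^4=2^{4\lambda+1}$ vertices $v$ have to be considered.
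\end{claimproof}

\emph{(Disjoint skeletons)} Fix all the plans. For any two links that belong to different indices in $I$, the event that they intersect is declared bad. It depends on at most six variables. For a fixed link $P$, the probabilities of the bad events involving $P$ sum to at most $\sum_v\Pr[v\in P]\,\theta\le18\rho\theta$. For a fixed variable, they therefore sum to at most $36\rho\theta<1/24$. So Lemma~\ref{lem:LLL} applies with $k=6$. From now on we sample the realizations conditioned on no bad event occurring. The skeletons with indices in $I$ are then pairwise disjoint.

\emph{(Branch sets)} For $i\in I$, let $B_i$ initially be the $i$-th skeleton. Process the stalks of these indices one at a time. For a stalk of index $i$, walk along it from its anchor and add its vertices to $B_i$, stopping if the next vertex belongs to some $B_k$ with $k\ne i$. The resulting sets are disjoint and connected, and $B_i$ is contained in the union of the links and stalks of index $i$.

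\begin{claim}\label{cl:adjacent}
Let $i\ne j$, and fix plans $i$ and $j$ that have leaves at adjacent vertices. With probability at least $1/2$, both indices lie in $I$ and the sets $B_i$ and $B_j$ are adjacent.
\end{claim}
\begin{claimproof}
Choose two such leaves, and let $Q$ and $Q'$ be their stalks. The event that one of these two stalks meets a given link or stalk of a third index depends on at most five variables. By Lemma~\ref{lem:LLL}, the conditioning at most doubles its probability. We sum over all these events and average over the other plans. Without the conditioning, different indices are independent, so we can use~\eqref{eq:density}. It follows that $Q\cup Q'$ meets a link or stalk of a third index with probability at most $2\cdot8\rho\cdot\eta\le1/4$.

Suppose that this does not happen and that $i,j\in I$. By Claim~\ref{cl:overload}, this has probability at least $1/2$. If the walk along $Q$ is stopped, then it is stopped by $B_j$, and so $B_i$ and $B_j$ are adjacent. The same holds for $Q'$. If neither walk is stopped, then $B_i$ and $B_j$ contain the two adjacent leaf positions.
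\end{claimproof}

By Lemma~\ref{lem:touch} and Claim~\ref{cl:adjacent}, the expected number of adjacent pairs of branch sets is at least
\[
c\binom M2\frac{\ell^2d}{n\lambda}\ \ge\ cM\,\frac{s}{\rho^3\lambda}.
\]
Hence $G$ has a minor of average degree at least $cs/(\rho^3\lambda)$. Theorem~\ref{thm:KT} gives $\Had(G)\ge cs/(\rho^3\lambda^{3/2})\ge s/\rho^4$.
\end{proof}

\subsection{Slow growth}\label{sub:slow}

In a graph of nearly quadratic growth, long random paths cannot avoid each other, and we have to use that the graph is not flat. We begin by showing that this hypothesis yields a clique minor of constant order near every vertex.

\begin{lem}\label{lem:localclique}
For every $q$ there is an $r_0$ with the following property. If $G$ is not flat and $r$ is an integer with $r_0\le r\le L$ and $\beta(r)\le r^3$, then every ball of radius $r$ in $G$ induces a graph with a $K_q$-minor.
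\end{lem}
\begin{proof}
Suppose that graphs $G_i$ with radii $r_i\to\infty$ are counterexamples.

\begin{claim}
For every integer $m\ge1$, the growth function of $G_i$ satisfies $\beta(m)\le200C_q^2m^2$ for all large $i$.
\end{claim}
\begin{claimproof}
Write $G=G_i$ and $r=r_i$. Since $\beta(r)\le r^3$, there is a $k<r$ with $\beta(k+1)\le r^{3/r}\beta(k)$. Let $Z$ be a ball of radius $k+1$. Its outermost sphere has at most $\delta|Z|$ vertices, where $\delta=1-r^{-3/r}$ tends to $0$.

Apply Theorem~\ref{thm:AST} to $G[Z]$ with $K=\beta(m)/2$, and let $Y$ consist of the resulting set and the outermost sphere. Then $Z\setminus Y$ is a union of components of $G-Y$ with at most $K$ vertices each. By Lemma~\ref{lem:iso},
\[
|Z|\le(2m+3)|Y|\le5m\bigl(\delta+C_q/\sqrt K\bigr)|Z| .
\]
As soon as $\delta\le1/(10m)$, this gives $K\le100C_q^2m^2$.
\end{claimproof}

In particular the degrees are bounded, and we may assume that the sequence has a limit graph $\limG$. This graph has no $K_q$-minor, and its balls of radius $m$ have between $\eps m^2$ and $200C_q^2m^2$ vertices. So $\limG$ has one end. By Theorems~\ref{thm:Thomassen} and~\ref{thm:tiling}, it is the graph of a tiling by regular polygons that is preserved by all automorphisms. Hyperbolic tilings grow exponentially, so the tiling is Euclidean.

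Let $f$ be the largest number of sides of a tile. There is an $R\ge f$ such that every rooted isomorphism between two balls of radius $R$ in $\limG$ agrees with an automorphism on the ball of radius $f$. Otherwise, by transitivity, we could take counterexamples for growing $R$ that fix a common root, and a subsequence would converge pointwise to an automorphism.

Let $i$ be so large that the balls of radius $R+f$ in $G_i$ are isomorphic to those of $\limG$. A \emph{chart} at a vertex $v$ of $G_i$ is a rooted isomorphism from the ball of radius $R$ around $v$ to a ball of $\limG$. Call a cycle of length at most $f$ through $v$ \emph{facial} if a chart at $v$ maps it to the boundary of a tile. By the choice of $R$, this does not depend on the chart. It does not depend on the choice of $v$ on the cycle either, because an isomorphism on the ball of radius $R+f$ restricts to charts at all vertices of the cycle.

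Around each vertex of $G_i$, the facial cycles are thus arranged like the tiles around a vertex of $\limG$. Attaching a disk to each of them yields a closed connected surface. Let $f_1,\dots,f_d$ be the lengths of the facial cycles at a vertex. The angles of the tiles at a vertex sum to $2\pi$, that is, $\sum_j(1/2-1/f_j)=1$. The Euler characteristic of the surface is therefore $|V(G_i)|(1-d/2+\sum_j1/f_j)=0$. So $G_i$ is flat, a contradiction.
\end{proof}

For the rest of this subsection we assume that $G$ is not flat and that $\rho$ is a smooth integer, larger than a suitable absolute constant, such that
\begin{equation}\label{eq:slow}
\rho^{1100}\le L\qquad\text{and}\qquad\beta(m)\le m^{2.8}\quad\text{for all integers $m$ with }\rho\le m\le\rho^{530}.
\end{equation}
We put $R:=\rho^{32}$. The local cliques allow two paths to cross inside any ball of radius $R$.

\begin{lem}\label{lem:cross}
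Let $t_1,\dots,t_4$ be vertices at distance exactly $R$ from a vertex $x$ and at pairwise distance more than $100\rho$. Then $Z:=B(x,R)$ contains two disjoint, connected, adjacent sets, one containing $t_1$ and $t_2$ and the other containing $t_3$ and $t_4$.
\end{lem}
\begin{proof}
Let $q:=\lceil700/\eps\rceil$. By Lemma~\ref{lem:localclique}, there is a $K_q$-minor inside $B(x,\rho)$. We verify the hypothesis of Theorem~\ref{thm:RS} in $G[Z]$. Let $Y\subseteq Z$ with $|Y|\le3$. The branch sets disjoint from $Y$ all lie in one component $A$ of $G[Z]-Y$. We have to show that $A$ contains some $t_i$.

\begin{claim}
There is a vertex $y\in B(x,12\rho)$ with $B(y,\rho)\subseteq A$.
\end{claim}
\begin{claimproof}
Let $U$ be the component of $G-Y$ that contains $A$. Suppose that $U\subseteq Z$. Then $|U|\le\beta(R)\le\eps L^2/2$. So $m:=\lceil\sqrt{2|U|/\eps}\,\rceil$ is at most $L$, and $\beta(m)\ge2|U|$. Lemma~\ref{lem:iso} gives $|U|\le6(m+1)\le18\sqrt{2|U|/\eps}$, and hence $|U|\le648/\eps<q-3$. This is impossible, since $U$ contains at least $q-3$ branch sets.

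Thus $U$ leaves $Z$, and so $A$ contains vertices at all distances between $\rho$ and $R$ from $x$. For one of the four radii $r\in\{3\rho,6\rho,9\rho,12\rho\}$, no vertex of $Y$ has distance between $r-\rho$ and $r+\rho$ from $x$. Any vertex $y\in A$ at distance $r$ from $x$ is as required.
\end{claimproof}

The four balls $B(t_i,50\rho)$ are disjoint, so one of them avoids $Y$. Take a geodesic from its center $t_i$ to $x$. Let $y_0,y_1,\dots,y_k=x$ be the vertices on it at distances $20\rho,21\rho,\dots,R$ from $t_i$, and let $y_{k+1}:=y$. The ball $B(y_0,\rho)$ lies in the component of $t_i$ in $G[Z]-Y$.

Choose independent, uniformly random vertices in the balls $B(y_j,\rho)$, and join consecutive ones by uniformly random geodesics. This gives a walk from $B(y_0,\rho)$ to $B(y,\rho)$ that consists of hops and stays inside $Z$. Every vertex is within distance $18\rho$ of at most $37$ of the vertices $y_0,\dots,y_k$. By~\eqref{eq:hop}, the walk meets $Y$ with probability at most
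\[
3\cdot37\cdot18\rho\,(\eps\rho^2)^{-0.9}<1 .
\]
Hence $t_i\in A$.

Theorem~\ref{thm:RS} now gives two disjoint paths in $G[Z]$, from $t_1$ to $t_2$ and from $t_3$ to $t_4$. To make them adjacent, add to one of them the interior of a shortest path between them in $G[Z]$.
\end{proof}

Next we find a coarse grid of side nearly $L$. We write $\|\cdot\|$ for the maximum norm on $\ZZ^2$.

\begin{lem}\label{lem:grid}
There is a map $\psi\colon\ZZ^2\to V$ with the following properties.
\begin{enumerate}
\item\label{g1} If $u$ and $u'$ are neighbors in the grid $\ZZ^2$, then $\dist(\psi(u),\psi(u'))\le2\rho$.
\item\label{g2} If $r$ is an integer with $\rho\le r\le\rho^{33}$ and $r^{15}<\|u-u'\|\le L/\rho^{520}$, then $\dist(\psi(u),\psi(u'))>r$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\beta(\rho)\le\rho^{2.8}\le\eps\rho^3\beta(1)$, Theorem~\ref{thm:TT} gives normal subgroups $\Theta\le\Psi$ of $\Gamma$ such that $\Psi/\Theta$ is abelian, $[\Gamma:\Psi]\le12$, and the $\Theta$-orbits have diameter at most $\rho$. Let $G'$ be the quotient graph on the $\Theta$-orbits. Paths in $G'$ lift to $G$. So the distance of two vertices in $G$ is at least the distance of their orbits in $G'$ and exceeds it by at most $\rho$.

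Let $\Omega$ be a $\Psi$-orbit on $V(G')$. There are at most $12$ such orbits, so every vertex of $G'$ is within distance $11$ of $\Omega$. The abelian group $\Psi/\Theta$ acts transitively on $\Omega$. We may thus regard $\Omega$ as an abelian group, written additively, on which the metric of $G'$ is translation-invariant. Let $|x|$ be the distance of $x$ from $0$ in $G'$, and let $\Omega(m):=\{x\in\Omega\mid|x|\le m\}$. Then $|\Omega(m)|\le\beta(m)$. On the other hand, $\beta(L)\le\beta(\rho+11)\,|\Omega(L+11)|$, and so
\begin{equation}\label{eq:omega}
|\Omega(2L)|\ge L^2/\rho^3 .
\end{equation}
Let $T:=\Omega(23)$, so that $|T|\le\rho^{2.8}$. Replacing the vertices of a geodesic by nearest points of $\Omega$, we see that every $x\in\Omega$ is a sum of at most $|x|$ elements of $T$.

\begin{claim}\label{cl:pair}
There are $g_1,g_2\in T$ such that $w_1g_1+w_2g_2\ne0$ for every nonzero $w\in\ZZ^2$ with $\|w\|<L/\rho^{17}$.
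\end{claim}
\begin{claimproof}
Call $g_1,\dots,g_k\in T$ \emph{independent} if they satisfy no nontrivial linear relation with integer coefficients in $[-\rho,\rho]$. Three independent elements would give more than $\rho^3$ distinct elements of $\Omega(69\rho)$, which contradicts~\eqref{eq:slow}. So a maximal independent tuple $g_1,\dots,g_k$ has $k\le2$.

By maximality, for each $t\in T$ there is an integer $a_t$ with $1\le a_t\le\rho$ such that $a_tt$ is a combination of the $g_i$ with coefficients in $[-\rho,\rho]$. Write $x\in\Omega(2L)$ as $\sum_{t\in T}c_tt$, with $c_t\ge0$ and $\sum_tc_t\le2L$, and divide each $c_t$ by $a_t$ with remainder. The remainders contribute an element of $\Omega(23\rho|T|)\subseteq\Omega(\rho^4)$. The quotients contribute an element of
\[
P:=\Bigl\{\sum_{i=1}^kb_ig_i\ \Bigm|\ b_i\in\ZZ,\ |b_i|\le2\rho L\Bigr\}.
\]
Hence $|\Omega(2L)|\le\rho^{12}|P|$, and~\eqref{eq:omega} gives $|P|\ge L^2/\rho^{15}$. For $k\le1$ we would have $|P|\le5\rho L$, so $k=2$.

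Suppose that $w_1g_1+w_2g_2=0$ with $w\ne0$. By adding multiples of $w$, we can represent each element of $P$ by a vector $b$ in the box $[-2\rho L,2\rho L]^2$ such that $b+w$ lies outside the box. There are at most $10\rho L\|w\|$ such vectors. Thus $\|w\|\ge L/(10\rho^{16})\ge L/\rho^{17}$.
\end{claimproof}

Let $\varphi(u):=u_1g_1+u_2g_2$, and let $\psi(u)$ be any vertex of the $\Theta$-orbit $\varphi(u)$. Part~\ref{g1} holds because $23+\rho\le2\rho$.

For Part~\ref{g2}, let $K:=r^{15}$ and $w:=u-u'$, and suppose that $|\varphi(w)|\le r$. Since $\|w\|>K$, the $(K+1)^3$ vectors $kw+(i,j)$ with $0\le i,j,k\le K$ are distinct. They are mapped by $\varphi$ into $\Omega(2rK)$. By~\eqref{eq:slow}, this set has at most $(2r^{16})^{2.8}\le K^3$ elements. So two of the vectors have the same image. Their difference is a nonzero vector in the kernel of $\varphi$ of norm at most $2K\|w\|\le2L/\rho^{25}$. This contradicts Claim~\ref{cl:pair}.
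\end{proof}

\begin{lem}\label{lem:slow}
Under the assumptions of this subsection, $\Had(G)\ge s/\rho^{1024}$.
\end{lem}
\begin{proof}
Let $\tau:=\rho^{500}$ and $h:=\lfloor L/\rho^{1020}\rfloor-1$. In the box $[0,(h+1)\tau]^2$, whose side is at most $L/\rho^{520}$, consider the $h$ horizontal and the $h$ vertical grid lines at the coordinates $\tau,2\tau,\dots,h\tau$. Turn each line into a walk in $G$ by joining the images of its consecutive points under $\psi$ by geodesics. Give each step of the walk the \emph{parameter} $u$ of the nearer end of its geodesic. The parameters are monotone along the walk, and a vertex with parameter $u$ is within distance $\rho$ of $\psi(u)$. For each crossing point $z$ of two lines, let $Z_z:=B(\psi(z),R)$.

We apply Lemma~\ref{lem:grid} twice. With $r=\rho^{33}$, it shows that the balls $Z_z$ are pairwise disjoint, and that a walk can visit $Z_z$ only at parameters $u$ with $\|u-z\|\le\rho^{495}$. In particular, only the two walks through $z$ visit $Z_z$, and along each walk the visits to different balls do not interleave.

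With $r=\rho^2$, it shows that vertices whose parameters differ by more than $\rho^{30}$ have distance more than $\rho^2-2\rho>100\rho$. On the other hand, on a line through $z$, a vertex with $\|u-z\|\le\rho^{30}$ has distance at most $2\rho^{31}+\rho<R$ from $\psi(z)$. Consequently, the walks of parallel lines are disjoint, and the walks of two lines crossing at $z$ meet only inside $Z_z$.

Consider the first and the last vertex in $Z_z$ on each of the two walks through $z$. These four vertices have distance exactly $R$ from $\psi(z)$. Their parameters lie in four different directions from $z$, each at distance more than $\rho^{30}$ from $z$. So the four vertices have pairwise distance more than $100\rho$, and Lemma~\ref{lem:cross} applies. In both walks, replace the part between the first and the last visit of $Z_z$ by the corresponding set from that lemma.

After doing this for all $z$, we have $2h$ disjoint connected sets, and every horizontal one is adjacent to every vertical one. Thus $K_{h,h}$, and with it $K_h$, is a minor of $G$. Finally, $h\ge L/\rho^{1021}$ and $d\le\beta(\rho)\le\rho^3$.
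\end{proof}

\subsection{Combination of the results}\label{sub:comb}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is part of Corollary~\ref{cor:dichotomy}. By Lemma~\ref{lem:basic}, the lower bound follows once we show that $\Had(G)\ge s/\omega^{60001}$ for large $s$. If $L<\omega^{60000}$, this holds by Theorem~\ref{thm:KT}, since $G$ has degree $d=s/L$. So assume that $L\ge\omega^{60000}$.

\icase{1} \emph{Some smooth $\rho$ with $\omega\le\rho\le\omega^{15000}$ satisfies $\beta(\rho)\ge\rho^{2.7}$.}
Then Lemma~\ref{lem:fast} gives $\Had(G)\ge s/\omega^{60000}$.

\icase{2} \emph{There is no such $\rho$.}
Let $m$ be an integer with $\omega^{27}\le m\le\omega^{14999}$. By Lemma~\ref{lem:smooth}, there is a smooth integer between $m$ and $m\omega$. Hence $\beta(m)\le(m\omega)^{2.7}\le m^{2.8}$. The same lemma provides a smooth $\rho$ with $\omega^{27}\le\rho\le\omega^{28}$. It satisfies~\eqref{eq:slow}, because $28\cdot530\le14999$ and $28\cdot1100\le60000$. Lemma~\ref{lem:slow} gives $\Had(G)\ge s/\omega^{28\cdot1024}$, which suffices.
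\end{proof}

\section{Babai's theorem and the Hadwiger number of a group}\label{sec:babai}

We now read Theorem~\ref{thm:main} as a statement about graphs with a given excluded minor.

\begin{theo}\label{thm:babai}
There is a constant $C$ such that every connected vertex-transitive graph of Hadwiger number at most $h$, where $h\ge2$, satisfies one of the following.
\begin{enumerate}
\item It embeds in the torus or the Klein bottle.
\item It has at most $Ch^2(\log h)^C$ edges.
\item It is $(a,b)$-ring-like with $ab\le Ch(\log h)^C$.
\end{enumerate}
\end{theo}
\begin{proof}
If the graph is not flat, then $\mu\le Ch(\log2\mu)^C$ by Theorem~\ref{thm:main}. This first gives $\mu\le Ch^2$, and then $\mu\le Ch(\log h)^C$. Now apply Corollary~\ref{cor:dichotomy}.
\end{proof}

In the third case, $\Aut(G)$ has a normal subgroup with orbits of size at most $Ch(\log h)^C$ and with cyclic or dihedral quotient, namely the kernel of the action on the blocks.

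\begin{cor}\label{cor:tw}
Theorem~\ref{thm:main} remains true if $\mu(G)$ is replaced by $\min\{\sqrt{|E(G)|},\,\tw(G)\}$.
\end{cor}
\begin{proof}
The upper bound holds for every graph with an edge. For the lower bound, Theorem~\ref{thm:babai} shows that the minimum is at most $Ch(\log h)^C$ with $h=\Had(G)$, since a ring-like graph of width $ab$ has treewidth less than $3ab$.
\end{proof}

For a finite group $\Delta$, let $\Had(\Delta)$ be the least Hadwiger number of a connected graph on which $\Delta$ acts by automorphisms and freely on the vertices. Let $w(\Delta)$ be the least order of a normal subgroup of $\Delta$ with cyclic or dihedral quotient. If $\Delta$ has a flat connected Cayley graph, then $\Had(\Delta)\le7$. All other groups are covered by the following theorem.

\begin{theo}\label{thm:group}
Let $\Delta$ be a finite group that has no flat connected Cayley graph, and let $\nu:=\min\{\sqrt{|\Delta|},\,w(\Delta)\}$. Then
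\[
\frac{\nu}{C(\log2\nu)^C}\ \le\ \Had(\Delta)\ \le\ C\nu\sqrt{\log2\nu}.
\]
\end{theo}
\begin{proof}
The group is generated by at most $\log|\Delta|$ elements. So it has a connected Cayley graph with at most $|\Delta|\log|\Delta|$ edges, and $\Had(\Delta)\le C\sqrt{|\Delta|\log|\Delta|}$. Next, let $\Theta$ be a normal subgroup of order $w(\Delta)$ with cyclic or dihedral quotient. Generate $\Delta$ by $\Theta$ together with a lift of a generator of the quotient, or with lifts of two generating involutions. The cosets of $\Theta$ can be ordered cyclically so that every edge of this Cayley graph lies in a coset or joins consecutive cosets. Hence $\Had(\Delta)\le3w(\Delta)$. This proves the upper bound.

For the lower bound, let $\Delta$ act freely on the vertices of a connected graph of Hadwiger number $h$. By Babai's contraction lemma~\cite{Babai77}, this graph has a connected Cayley graph of $\Delta$ as a minor. That Cayley graph is not flat, and we apply Theorem~\ref{thm:babai} to it. In the second case, $|\Delta|\le Ch^2(\log h)^C$. In the third case, the kernel of the action of $\Delta$ on the blocks has cyclic or dihedral quotient. It acts freely on each block, so $w(\Delta)\le a\le Ch(\log h)^C$. In both cases $\nu\le Ch(\log h)^C$, which gives the lower bound.
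\end{proof}

\section{Conclusion}\label{sec:concl}

Outside the torus and the Klein bottle, the number of edges and the diameter determine the Hadwiger number of a connected vertex-transitive graph up to a polylogarithmic factor. This settles the exponents in Babai's structure theorem: the quadratic bound on the number of edges and the linear bound on the width of a ring are the correct ones.

The exponent of the logarithm in our lower bound is explicit but very large, and we have not tried to optimize it. The constant factors depend on Theorem~\ref{thm:TT} and on two compactness arguments, and our proof does not compute them. We do not know whether the logarithmic factor is needed at all. For graphs of bounded degree it seems plausible that $\Had(G)=\Theta(\min\{\sqrt n,\,n/D\})$ whenever $G$ is not flat.

Our results cover transitive actions and free actions. It would be interesting to obtain equally sharp bounds for edge-transitive graphs and for arbitrary actions, which is the setting of~\cite{GSW}. For instance, suppose that a finite group acts on a connected graph of Hadwiger number $h$. Must it have an orbit of size at most $h^2(\log h)^{O(1)}$, unless it acts on some orbit as it would on a ring of width $h(\log h)^{O(1)}$ or on a flat graph?

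\end{document}
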